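# Segmentation and Minimax Segmented Regression in Nearly-Linear Time via Perturbed Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutting a sequence of length $n$ into $k$ homogeneous segments is the task behind optimal histograms, change-point detection, and segmented regression. Bellman's dynamic program solves it in $O(n^2k)$ time. The known approximation schemes take cubic time when $k$ is large. The known nearly-linear algorithms use more than $k$ segments, and for general segmented regression they also miss the optimal statistical rate. We remove these losses with a perturbed Lagrangian relaxation. For every superadditive segment cost, we compute a $(1+\varepsilon)$-approximation with at most $k$ segments in deterministic $\widetilde O(n/\varepsilon^2)$ time, for all $k$. We then obtain a nearly-linear time estimator for segmented regression that has $k$ pieces, attains the minimax rate, and does not need the noise level. The relaxation has a duality gap, but we show that the gap is worth at most one segment, and that the problem is easy whenever one segment is worth much.

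## 1 Introduction

Piecewise models are a standard way to describe ordered data. Databases summarize attributes by histograms, change-point methods split time series into stationary stretches, and statisticians fit piecewise linear or piecewise polynomial functions. In each case one chooses $k$ segments and fits a simple model on each of them.

The best choice can be found by dynamic programming [5, 15], at a cost of $O(n^2k)$ time. Faster algorithms come in two kinds.

- Some respect the budget of $k$ segments and approximate the error [13, 20, 21]. Their running times are cubic when $k=\Theta(n)$.
- Others run in nearly-linear time and exceed the budget by at least a constant factor [1, 2]. For segmented regression, Acharya, Diakonikolas, Li, and Schmidt [2] obtain mean squared error about $\sqrt{k/n}$ in this way, whereas the dynamic program achieves about $k/n$.

This leaves a natural question: can a nearly-linear time algorithm keep both the number of segments and the accuracy of the dynamic program?

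We answer this question affirmatively. First, we give a $(1+\varepsilon)$-approximation with $k$ segments whose running time is nearly linear for every $k$. Second, we use it to attain the minimax rate of segmented regression with $k$ pieces, in essentially the running time of [2].

Our starting point is the approach of Mądry, Mitrović, and Schmidt [18] to separated sparsity. They perturb the objective slightly, replace the cardinality constraint by a price, and search for the price at which the relaxed solution has the right size. Their perturbation is random and breaks ties, while total unimodularity rules out a duality gap. Our perturbation is a deterministic rounding that makes the relaxation fast to solve. For segmentation a duality gap remains, and the main new step is to close it.

## 2 Segmentation and applications

For integers $0\le a<b\le n$, the *segment* $(a,b]$ is the set $\{a+1,\dots,b\}$. A *segmentation* $S$ is a partition of $(0,n]$ into segments. We write $|S|$ for the number of its segments and call their endpoints its *boundaries*. The common refinement of $S$ and $S'$ is $S\vee S'$. Norms are Euclidean, and $\widetilde O$ hides powers of $\log(n/\varepsilon)$. Throughout, $1\le k\le n$ and $0<\varepsilon\le 1/2$.

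**Segmentation.** A *cost* assigns a number $p(a,b)\ge0$ to each segment, and we set $p(a,a)=0$. We assume that it is *superadditive*:
$$p(a,b)+p(b,c)\le p(a,c)\qquad(a\le b\le c).$$
This holds whenever the cost of a segment is the minimum, over a class of models, of a sum of nonnegative losses of its points. Examples include squared error, absolute error, and the residual of a regression. A superadditive cost is *monotone*: shrinking a segment cannot increase it.

Let $p(S)$ be the total cost of the segments of $S$, and let $\mathrm{OPT}_k=\min_{|S|\le k}p(S)$.

**Problem 1.** Find a segmentation $S$ with $|S|\le k$ and $p(S)\le(1+\varepsilon)\mathrm{OPT}_k$.

Splitting a segment never increases the cost, so one may equally ask for $|S|=k$.

We count arithmetic operations and comparisons on real numbers. We access $p$ through *sweeps*. A sweep starts with $a=b=0$. Each move increments $a$ or $b$, keeps $a\le b\le n$, and reveals $p(a,b)$. Let $T\ge1$ be the time per move, so a sweep takes $O(nT)$ time. For the squared error of a constant fit, which defines *V-optimal histograms*, prefix sums give $T=O(1)$.

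**Segmented regression.** We are given an ordered list of nonzero vectors $x_1,\dots,x_n\in\mathbb R^d$ spanning a space of dimension $r$. We observe
$$y=f+\xi, \tag{1}$$
where $f\in\mathbb R^n$ is unknown. The $\xi_i$ are independent, centered, and sub-Gaussian with variance proxy $\sigma^2$.

For a segment $I$, let $V_I$ be the space of vectors that vanish outside $I$ and have the form $(\langle\theta,x_i\rangle)_{i\in I}$ on $I$. Let $V_S=\bigoplus_{I\in S}V_I$, and let $\Pi_I$ and $\Pi_S$ be the orthogonal projections onto these spaces. The $k$-piecewise linear vectors form the set
$$\mathcal F_k=\bigcup_{|S|\le k}V_S.$$
The goal is to estimate $f$ by a member of $\mathcal F_k$. Piecewise polynomials are the case $x_i=(1,t_i,\dots,t_i^{d-1})$.

The associated cost is $p_y(I)=\min_\theta\sum_{i\in I}(y_i-\langle\theta,x_i\rangle)^2$. It equals $\sum_{i\in I}y_i^2-v^{\mathsf T}Q^+v$, where $Q=\sum_{i\in I}x_ix_i^{\mathsf T}$ and $v=\sum_{i\in I}y_ix_i$. After a rank-one change of $Q$, the pseudoinverse $Q^+$ can be updated in $O(d^2)$ operations by Meyer's formulas [19]. Hence $T=O(d^2)$.

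## 3 The algorithm and our results

We first describe the perturbed instance. Let $\beta$ be the least possible value of the largest segment cost, over segmentations with at most $k$ segments. Then
$$\beta\le \mathrm{OPT}_k\le k\beta. \tag{2}$$
Suppose that $\beta>0$, and put $\tau=\varepsilon\beta/k$. The *ladder* $\mathcal L$ consists of the numbers $\tau(1+\varepsilon)^i$, $i\ge0$, up to and including the first one that exceeds $2k\beta$. Its size is $L=O(\varepsilon^{-1}\log(k/\varepsilon))$.

For $t\ge0$, let
$$a_t(b)=\min\{a\le b: p(a,b)\le t\}.$$
By monotonicity, $a_t(b)$ is nondecreasing in $b$. The graph $G$ has vertices $0,\dots,n$. For every $t\in\mathcal L$ and every $b$ with $a_t(b)<b$, it has an edge $a_t(b)\to b$ of weight $t$. Every vertex is reachable from $0$, because $p(b-1,b)\le\beta$.

A path $P$ from $0$ to $n$ is a segmentation with $|P|$ segments. Its weight $w(P)$ is its perturbed cost, and $p(P)\le w(P)$. The Lagrangian relaxation with price $\lambda$ is
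$$\Lambda_\lambda(b)=\min\{w(P)+\lambda|P| : P\text{ is a path from }0\text{ to }b\}.$$
One pass over $G$ computes all these values in $O(nL)$ time. It also gives a minimizer for $b=n$, which we call $\mathrm{Lag}(\lambda)$.

### 3.1 Algorithm

The algorithm looks for a price at which the number of segments crosses $k$. If this price is low, it combines the two solutions on either side of $k$, using the procedure Splice of Section 6.1. If the price is high, the relaxation predicts how many segments each prefix needs, and a narrow dynamic program suffices.

> **Algorithm 1**
>
> 1. Compute $\beta$. If $\beta=0$, return a segmentation that attains it.
> 2. Build $\mathcal L$ and $G$.
> 3. If $|\mathrm{Lag}(\tau)|\le k$, return $\mathrm{Lag}(\tau)$.
> 4. By binary search, find consecutive values $\lambda$ and $\lambda'=(1+\varepsilon)\lambda$ in $\mathcal L$ such that $A=\mathrm{Lag}(\lambda)$ and $B=\mathrm{Lag}(\lambda')$ satisfy $|A|>k\ge|B|$.
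> 5. Set $\ell=w(A)+\lambda(|A|-k)$. If $\lambda\le\varepsilon\ell$, return $\mathrm{Splice}(A,B)$.
> 6. Otherwise return a lightest path $0=b_0,b_1,\dots,b_m=n$ among those with $m\le k$ and $|j-\Lambda_\lambda(b_j)/\lambda|\le5/\varepsilon$ for all $j$.

### 3.2 Main results

**Theorem 1.** *For every superadditive cost and every $k$, Problem 1 can be solved deterministically in time*
$$O\!\left(\frac n\varepsilon\Big(T+\frac1\varepsilon+\log\log n\Big)\log\frac n\varepsilon\right).$$

The bound does not depend on the magnitudes of the costs.

Applying Theorem 1 directly to noisy data does not give a good statistical guarantee. There $\mathrm{OPT}_k$ is typically of order $\sigma^2n$, so a relative error $\varepsilon$ is far too large. With an additional denoising step we obtain the following.

**Theorem 2.** *There is a deterministic algorithm that, given $x_1,\dots,x_n$, $y$, $k$, and $\varepsilon$, returns $\hat f\in\mathcal F_k$ within the time of Theorem 1 for $T=d^2$. In model (1), for every $f\in\mathbb R^n$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,*
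$$\|\hat f-f\|^2\le(1+\varepsilon)\min_{g\in\mathcal F_k}\|g-f\|^2+\frac{C\sigma^2}{\varepsilon}\Big(kr+k\log\frac{en}k+\log\frac1\delta\Big),$$
*where $C$ is an absolute constant.*

The table compares guarantees for $f\in\mathcal F_k$ and constant $\varepsilon$ and $\delta$.

| Method | Time | Pieces | Mean squared error |
|---|---|---|---|
| Greedy merging [2], variance known | $O(nd^2\log n)$ | $O(k)$ | $O\big(\sigma^2\frac{kr}n+\sigma\sqrt{\frac kn}\log n\big)$ |
| Theorem 2, variance unknown | $O(n(d^2+\log\log n)\log n)$ | $k$ | $O\big(\sigma^2\frac{kr+k\log(en/k)}n\big)$ |

**Remark.** Under Gaussian noise, this rate is minimax optimal whenever $k\ge3$ and some segmentation into $k$ segments has rank $r$ on each segment. Indeed, $\mathcal F_k$ then contains a subspace of dimension $kr$, which forces squared error $\Omega(\sigma^2kr)$. It also contains all $s$-sparse vectors for $s=\lfloor(k-1)/2\rfloor$, and their minimax squared error is $\Omega(\sigma^2s\log(en/s))$ [7].

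### 3.3 Further results

For histograms, the term that depends on $n$ can be made linear (Appendix A).

**Corollary 1.** *A $(1+\varepsilon)$-approximate V-optimal histogram with $k$ buckets can be computed deterministically in time $O(n+k\varepsilon^{-4}\log^2(k/\varepsilon))$.*

If any value $p(a,b)$ can be evaluated in unit time, sublinear algorithms become possible. In Appendix B we determine the deterministic complexity in this model up to logarithmic factors, for constant $\varepsilon$.

**Theorem 3.** *With unit-time evaluations, Problem 1 can be solved deterministically in time $\widetilde O(\min\{n,k^2\}/\varepsilon^2)$. Conversely, fix $\alpha\ge1$, and let $k\ge4\alpha$ divide $n$. Every deterministic $\alpha$-approximation algorithm for superadditive costs takes time $\Omega(\min\{n,k^2\})$.*

### 3.4 Additional related work

The closest result to Theorem 1 is the scheme of Guha, Koudas, and Shim [13]. For histograms it takes $O(n+k^3\log^2n+k^3\varepsilon^{-2}\log n)$ time. Tatti [20] made it strongly polynomial for all monotone costs, a larger class than ours, and also gave an $O(nk^2/\varepsilon)$ algorithm. Terzi and Tsaparas [21] obtain a $3$-approximation in $O(n^{4/3}k^{5/3})$ time. Acharya et al. [1] obtain a constant factor in linear time, using $O(k)$ buckets.

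The closest result to Theorem 2 is [2]. That paper can reduce its output to $2k+1$ pieces in additional time $O(k^3d^2\log n)$, with the same error bound. For piecewise polynomials, dyadic CART [8, 10] is fast and comes within logarithmic factors of the minimax rate. It does not respect a budget of $k$ pieces, and its penalty depends on the noise level. Penalized segmentation is also standard in change-point detection [17], where the number of segments is not prescribed.

Lagrangian relaxation has no gap when the cost satisfies the Monge inequality [3]. Chi and Lian [9] recently solved that case exactly in $O(n\log n)$ time. Squared error on unsorted data is not Monge.

Several of our tools have earlier sources.

- Keeping one maximal edge per vertex and geometric cost class is due to Ferragina, Nitto, and Venturini [11], who use it without a cardinality constraint. On its own it gives $\widetilde O(nk/\varepsilon)$ time for Problem 1.
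- Patching two Lagrangian solutions along a cyclic interval is in the spirit of Berger et al. [6].
- Restricting a path search by Lagrangian bounds is classical for constrained shortest paths.
- The interval family in Section 7 is the two-step range-query structure of Alon and Schieber [4]. The way we use it resembles the energy argument for weak regularity [12].

## 4 Proof of correctness and the roadmap

Let $w^*$ be the least weight of a path from $0$ to $n$ with at most $k$ edges. We start with weak duality.

**Lemma 1.** *For $\lambda>0$, the path $P=\mathrm{Lag}(\lambda)$ satisfies $w(P)+\lambda(|P|-k)\le w^*$. In particular, $|P|\le k$ if $\lambda>w^*$.*

*Proof.* Comparing $P$ with a path that attains $w^*$ gives $w(P)+\lambda|P|\le w^*+\lambda k$. If $|P|>k$, this implies $\lambda\le w^*$. ∎

### 4.1 Roadmap

Theorem 1 rests on three further lemmas. The first, proved in Section 5, says that the perturbation is cheap to compute and changes the optimum only slightly.

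**Lemma 2.** *Lines 1 and 2 take $O(nT(L+\log n))$ time. If $\beta>0$, then $w^*\le(1+2\varepsilon)\mathrm{OPT}_k$.*

The other two, proved in Section 6, handle low and high prices.

**Lemma 3.** *Let $A$ and $B$ be segmentations with $|A|>k\ge|B|$. In $O(nT)$ time one can find a segmentation $H=\mathrm{Splice}(A,B)$ with $|H|\le k$ and*
$$p(H)\le(1-\eta)\,p(A)+\eta\,p(B),\qquad \eta=\min\Big\{1,\frac{|A|-k+1}{|A|-|B|}\Big\}.$$

**Lemma 4.** *Suppose that $\Lambda_\lambda(n)\ge\lambda k$ and $w^*\le5\lambda/\varepsilon$. Then line 6 returns a path of weight $w^*$, and it can be implemented in $O(nL/\varepsilon)$ time.*

*Proof of Theorem 1.* The case $\beta=0$ is immediate, so let $\beta>0$. If the algorithm stops in line 3, Lemmas 1 and 2 and (2) bound the cost of its output by
$$w^*+\tau k\le(1+3\varepsilon)\mathrm{OPT}_k.$$

Otherwise the smallest price in $\mathcal L$ gives more than $k$ edges. The largest exceeds $2k\beta\ge w^*$, so it gives at most $k$ edges. Binary search preserves these two conditions at the ends of its range, and so line 4 succeeds.

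By Lemma 1, $\ell\le w^*$. Optimality of $B$ gives $w(B)-w(A)\le\lambda'(|A|-|B|)$. Since $p\le w$ on paths, Lemma 3 yields
$$p(H)\le w(A)+\eta\big(w(B)-w(A)\big)\le w(A)+\lambda'(|A|-k+1)\le(1+\varepsilon)(\ell+\lambda). \tag{3}$$

If $\lambda\le\varepsilon\ell$, the algorithm returns $H$, and
$$p(H)\le(1+\varepsilon)^2w^*\le(1+\varepsilon)^2(1+2\varepsilon)\mathrm{OPT}_k\le(1+7\varepsilon)\mathrm{OPT}_k.$$

If $\lambda>\varepsilon\ell$, we use (3) as an upper bound on $\mathrm{OPT}_k$. It gives
$$w^*\le(1+2\varepsilon)p(H)\le(1+2\varepsilon)(1+\varepsilon)^2\lambda/\varepsilon\le5\lambda/\varepsilon.$$
Also $\Lambda_\lambda(n)\ge\lambda|A|\ge\lambda k$. By Lemma 4, the output costs at most $w^*\le(1+2\varepsilon)\mathrm{OPT}_k$.

Every output has at most $k$ segments. Lines 3 and 4 take $O(nL\log L)$ time, and the lemmas bound the other lines. Running the algorithm with $\varepsilon/7$ proves the theorem. ∎

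Section 7 derives Theorem 2 from Theorem 1.

## 5 Part I – Building the perturbed instance

This section proves Lemma 2.

### 5.1 Finding the scale

For fixed $t$, one sweep computes all the values $a_t(b)$: after each increment of $b$, increment $a$ until $p(a,b)\le t$. Thus $L$ sweeps build $G$. By monotonicity, $\beta\le t$ holds if and only if $k$ iterations of $b\mapsto a_t(b)$ take $n$ to $0$. When they do, they also produce a segmentation with all costs at most $t$.

To find $\beta$, we use the weighted-median search of Johnson and Mizoguchi [16] and check that it needs only sweeps. We maintain $t_-<\beta\le t_+$, starting with $t_-=-1$ and $t_+=p(0,n)$. Call a segment *live* if its cost lies strictly between $t_-$ and $t_+$.

Let $u(b)$ count the $a<b$ with $p(a,b)\ge t_+$, and let $v(b)$ count those with $p(a,b)>t_-$. Both functions are nondecreasing, and each is computed in one sweep. The live segments ending at $b$ are those with $u(b)\le a<v(b)$.

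The midpoint $\mu(b)=\lfloor(u(b)+v(b))/2\rfloor$ is also nondecreasing, so one more sweep evaluates all the costs $p(\mu(b),b)$. In $O(n)$ time, compute their weighted median $t$, with weights $v(b)-u(b)$. At least a quarter of the live segments cost at most $t$, and at least a quarter cost at least $t$. Testing whether $\beta\le t$ and updating $t_-$ or $t_+$ therefore removes at least a quarter of them.

After $O(\log n)$ rounds no live segment remains. Since $\beta$ is the cost of some segment, $\beta=t_+$.

### 5.2 The effect of the perturbation

Let $0=b_0<\dots<b_m=n$, with $m\le k$, be the boundaries of an optimal segmentation. Let $t_i$ be the least element of $\mathcal L$ that is at least $p(b_{i-1},b_i)$. It exists by (2), and
$$t_i\le(1+\varepsilon)p(b_{i-1},b_i)+\tau.$$

We build a path backwards from $n$, treating $i=m,\dots,1$ in turn. Before step $i$, the current vertex $b$ satisfies $b\le b_i$. If $b\le b_{i-1}$, we do nothing. Otherwise $p(b_{i-1},b)\le t_i$, so $a_{t_i}(b)\le b_{i-1}<b$, and we move to $a_{t_i}(b)$ along an edge of weight $t_i$.

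The walk ends at $0$ and uses at most $k$ edges. Its weight is at most $(1+\varepsilon)\mathrm{OPT}_k+k\tau\le(1+2\varepsilon)\mathrm{OPT}_k$. This proves Lemma 2. ∎

## 6 Part II – Closing the duality gap

Consider histograms for the sequence $(0,0,1,0,0)$. The optimal errors with one, two, and three buckets are $4/5$, $2/3$, and $0$. Since $2/3>\frac12(4/5+0)$, no price makes two buckets optimal. This remains true after any sufficiently small perturbation. So tie-breaking as in [18] cannot by itself produce $k$ segments.

### 6.1 Low prices: splicing two solutions

The idea is to follow $B$ inside a cyclic window and $A$ outside it, and to average over the position of the window.

*Proof of Lemma 3.* Put $M=|A|-|B|$ and $E=|A|-k+1$. If $E\ge M$, return $B$. Assume now that $E<M$, so $\eta=E/M$.

For a boundary $c$ of $A$, let $s(c)$ be the number of segments of $A$ that end in $(0,c]$, minus the corresponding number for $B$. Then $s(0)=0$ and $s(n)=M$. Between consecutive boundaries of $A$, the function $s$ increases by at most one. Hence there are boundaries
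$$0=c_0<c_1<\dots<c_M=n$$
of $A$ with $s(c_i)=i$. For $0<i<M$, take $c_i$ to be the first boundary with this value. Set $c_i=0$ for $i<0$ and $c_i=n$ for $i>M$.

To *replace* a range $(c_i,c_j]$ means to delete the segments of $A$ inside it and insert its nonempty intersections with the segments of $B$. At most one segment of $B$ meets the range without ending in it, and none does if $c_j=n$. So for $0\le i<j\le M$, a replacement saves at least $j-i-1$ segments. If $j=M$, it saves exactly $j-i$.

Define the windows $J_i=(c_i,c_{i+E}]$ for $i\in\mathbb Z$. They are empty unless $-E<i<M$. For $0\le i<M$, obtain $H_i$ from $A$ by replacing the two disjoint windows $J_i$ and $J_{i-M}$.

- If $i+E\le M$, the second window is empty, and we save at least $E-1$ segments.
- If $i+E>M$, we save at least $(M-i)+(i+E-M-1)=E-1$ segments.

In both cases $|H_i|\le k$.

Let $D_i$ be the change in cost caused by replacing $J_i$, with $D_i=0$ for an empty window. The windows whose indices lie in one residue class modulo $E$ partition $(0,n]$. Replacing all of them turns $A$ into a refinement of $B$. By superadditivity, their values $D_i$ sum to at most $p(B)-p(A)$. Summing over the $E$ classes gives
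$$\sum_{i=0}^{M-1}\big(p(H_i)-p(A)\big)=\sum_{i\in\mathbb Z}D_i\le E\big(p(B)-p(A)\big).$$
The cheapest $H_i$ therefore satisfies the claimed bound.

To find it, compute the segment costs of $A$ and $B$ in two sweeps and form their prefix sums. Each $D_i$ then needs only two more costs, those of the first and the last piece inserted in $J_i$. The endpoints of the first pieces are nondecreasing in $i$, and so are those of the last pieces. Two more sweeps evaluate them all. ∎

When $|B|<k$, the bound in Lemma 3 is the linear interpolation between the two solutions, evaluated at $k-1$ segments. In this sense the duality gap is at most one segment.

### 6.2 High prices: a narrow dynamic program

*Proof of Lemma 4.* Let $P$ attain $w^*$, and let $b$ be its vertex after $j$ edges. The prefix of $P$ up to $b$ shows that
$$\Lambda_\lambda(b)\le w^*+\lambda j.$$
Appending the rest of $P$ to a minimizer for $\Lambda_\lambda(b)$ shows that
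$$\lambda k\le\Lambda_\lambda(n)\le\Lambda_\lambda(b)+w^*+\lambda(k-j).$$
Together these give $|j-\Lambda_\lambda(b)/\lambda|\le w^*/\lambda\le5/\varepsilon$. So $P$ is among the paths considered in line 6.

Use the states $(b,j)$ with $0\le j\le k$ that satisfy this inequality. For each $b$ they form a range of $O(1/\varepsilon)$ values of $j$, which binary search locates. An edge $a\to b$ of $G$ gives transitions $(a,j-1)\to(b,j)$. There are $O(nL/\varepsilon)$ transitions, and one pass finds the lightest path from $(0,0)$ to a state $(n,j)$. ∎

## 7 Part III – From approximation to estimation

We now prove Theorem 2. A second Lagrangian relaxation replaces $y$ by a vector $z$ with $O(k/\varepsilon^2)$ pieces. The residual $y-z$ may be long, but it is nearly orthogonal to every vector with few pieces. It therefore has little effect on which $k$-piece fit is best, and we can apply Theorem 1 to $z$.

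### 7.1 The denoising step

Let $h=\lceil\log_2n\rceil$. Call $(a,b]$ *anchored* if, for some $0\le j\le h$, its length is at most $2^j$ and one of $a,b$ is a multiple of $2^j$. There are $O(n)$ such segments for each $j$. One sweep evaluates them, by moving first $b$ and then $a$ across each block of length $2^j$.

Every segment $(a,b]$ splits into at most two anchored segments. To see this, take the largest $j\le h$ such that $[a,b]$ contains a multiple $c$ of $2^j$, and split at $c$. If $j<h$, then $c\pm2^j$ are multiples of $2^{j+1}$ and lie outside $[a,b]$. If $j=h$, then $2^j\ge n$. In both cases each part has length at most $2^j$.

Let $R_\lambda$ minimize $p_y(R)+\lambda|R|$ over segmentations into anchored segments. Once their costs are known, this is a shortest-path computation that takes $O(n\log n)$ time.

**Lemma 5.** *Let $R=R_\lambda$ and $\rho=y-\Pi_Ry$. For every segmentation $S$,*
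$$\lambda(|R|-2|S|)\le p_y(S)-p_y(R), \tag{4}$$
$$\|\Pi_{R\vee S}\,\rho\|^2\le3\lambda|S|. \tag{5}$$

*Proof.* For (4), compare $R$ with a refinement of $S$ into at most $2|S|$ anchored segments.

For (5), consider a segment of $R$ with $m\ge1$ boundaries of $S$ in its interior. Cut it at these boundaries and split each part into at most two anchored segments. This adds at most $2m+1\le3m$ segments. We obtain an anchored segmentation $R'$ that refines $R\vee S$ and has $|R'|\le|R|+3|S|$. Since $V_R\subseteq V_{R\vee S}\subseteq V_{R'}$, optimality of $R$ gives
$$\|\Pi_{R\vee S}\,\rho\|^2\le\|\Pi_{R'}\rho\|^2=p_y(R)-p_y(R')\le3\lambda|S|.\qquad∎$$

> **Algorithm 2**
>
> 1. Set $q=\lceil\varepsilon^{-2}\rceil$ and compute $\beta$ for the cost $p_y$. If $\beta=0$, return $y$.
> 2. Set $\lambda_0=\beta/(qn)$. If $|R_{\lambda_0}|\le qk$, set $\lambda=\lambda_0$. Otherwise find by binary search a value $\lambda=2^i\lambda_0$ with $|R_\lambda|\le qk<|R_{\lambda/2}|$.
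> 3. Set $R=R_\lambda$ and $z=\Pi_Ry$.
> 4. Apply Theorem 1 to the cost $p_z$, obtaining $\hat S$. Return $\hat f=\Pi_{\hat S}z$.

Note that $q\ge4$. By (2) and (4), $|R_\lambda|\le2k$ as soon as $\lambda>k\beta$. The search in line 2 therefore ranges over $O(\log(n/\varepsilon))$ values and solves $O(\log\log(n/\varepsilon))$ relaxations. Lines 1–3 use $O(\log n)$ sweeps. The total time is within the bound of Theorem 1.

### 7.2 A deterministic error bound

Let $g\in V_{S_g}$, with $|S_g|\le k$, be a member of $\mathcal F_k$ closest to $f$. Define
$$\Delta=\|g-f\|,\qquad W^2=\max_{\mathcal I}\sum_{I\in\mathcal I}\|\Pi_I\xi\|^2,\qquad \Gamma^2=\frac{\Delta^2}q+W^2,$$
where $\mathcal I$ ranges over families of at most $k$ disjoint segments.

Grouping the segments of any segmentation $S$ into batches of $k$ gives
$$\|\Pi_S\xi\|^2\le\lceil|S|/k\rceil\,W^2. \tag{6}$$
Since $y-g=(f-g)+\xi$, it follows that
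$$\|\Pi_{S\vee S_g}(y-g)\|\le\Delta+\sqrt{\lceil|S|/k\rceil+1}\;W. \tag{7}$$

The algorithm knows neither $\Delta$ nor $W$, but these quantities bound the price it selects.

**Lemma 6.** *The price chosen in line 2 satisfies $k\lambda\le12\Gamma^2$.*

*Proof.* Suppose first that $\lambda=\lambda_0$. Since all $x_i$ are nonzero, (6) for the segmentation into singletons gives $\|\xi\|^2\le(2n/k)W^2$. Hence
$$k\lambda_0\le\frac k{qn}\|y-g\|^2\le\frac k{qn}\Big(2\Delta^2+\frac{4n}kW^2\Big)\le4\Gamma^2.$$

Otherwise $S=R_{\lambda/2}$ has $j>qk\ge4k$ segments. By (4), and because $g\in V_{S\vee S_g}$,
$$\frac{\lambda j}4\le\frac\lambda2(j-2k)\le p_y(S_g)-p_y(S)\le\|y-g\|^2-p_y(S\vee S_g)=\|\Pi_{S\vee S_g}(y-g)\|^2.$$
We have $\lceil j/k\rceil+1\le3j/(2k)$, so (7) bounds the right side by $2\Delta^2+3(j/k)W^2$. Thus $k\lambda\le8\Delta^2/q+12W^2$. ∎

**Lemma 7.** *For every $f$ and $\xi$, the output of Algorithm 2 satisfies*
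$$\|\hat f-f\|^2\le(1+O(\varepsilon))\Delta^2+O(W^2/\varepsilon).$$

*Proof.* Put $\rho=y-z$. By (5) and Lemma 6, every segmentation $S$ satisfies
$$\|\Pi_{R\vee S}\,\rho\|\le6\Gamma\sqrt{|S|/k}. \tag{8}$$
If $\beta=0$, let $R$ be a segmentation with at most $k$ segments that fits $y$ exactly, and let $z=\hat f=y$ and $\hat S=R$. Then $\rho=0$ and (8) still holds, so the argument below covers this case too.

Let $R^+=R\vee S_g$. Since $z-g\in V_{R^+}$, we have $z-g=\Pi_{R^+}(y-g)-\Pi_{R^+}\rho$. By (7), (8), and $|R|\le qk$,
$$\|z-g\|\le\Delta+\sqrt{q+1}\,W+6\Gamma\le6\sqrt q\,\Gamma.$$
Theorem 1 gives $\|z-\hat f\|^2\le(1+\varepsilon)\|z-g\|^2$. By the triangle inequality, $\|g-\hat f\|\le14\sqrt q\,\Gamma$.

The vector $g-\hat f$ lies in $V_S$ for $S=S_g\vee\hat S$, and $|S|\le2k$. So (6) and (8) give
$$|\langle\rho-\xi,\,g-\hat f\rangle|\le(6\sqrt2\,\Gamma+\sqrt2\,W)\,\|g-\hat f\|\le140\sqrt q\,\Gamma^2.$$

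Finally, $f=z+\rho-\xi$. Expanding the squares,
$$\|f-\hat f\|^2-\Delta^2=\|z-\hat f\|^2-\|z-g\|^2+2\langle\rho-\xi,\,g-\hat f\rangle\le(36\varepsilon q+280\sqrt q)\,\Gamma^2.$$
The factor in parentheses is $O(1/\varepsilon)$, and $\Gamma^2\le\varepsilon^2\Delta^2+W^2$. ∎

### 7.3 Wrapping up

*Proof of Theorem 2.* Fix a family $\mathcal I$ of at most $k$ disjoint segments. The space $\bigoplus_{I\in\mathcal I}V_I$ has dimension at most $kr$, so its unit sphere has a $\frac12$-net of at most $5^{kr}$ points. If the projection of $\xi$ onto this space has norm above $t$, some net point $u$ has $\langle u,\xi\rangle>t/2$. For fixed $u$, this has probability at most $\exp(-t^2/(8\sigma^2))$.

A family is determined by its set of left endpoints and its set of right endpoints. Hence there are at most $(en/k)^{2k}$ families. By a union bound, with probability at least $1-\delta$,
$$W^2\le8\sigma^2\Big(kr\ln5+2k\ln\frac{en}k+\ln\frac1\delta\Big).$$
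Substitute this into Lemma 7, and run Algorithm 2 with $\varepsilon$ divided by a suitable constant. ∎

## 8 Conclusions

We have shown that segmentation admits a nearly-linear time approximation scheme that respects the number of segments, and that the minimax rate of segmented regression is attainable in nearly-linear time with $k$ pieces. A perturbed Lagrangian relaxation is useful here even though it is not exact. A low price makes the duality gap negligible, and a high price confines the optimal solution to few states.

Our analysis assumes exact arithmetic, and we have not evaluated the algorithms experimentally. Two questions remain open: whether the dependence on $\varepsilon$ in Theorem 1 can be made linear, and whether the theorem extends to monotone costs that are not superadditive.

## Appendix A Proof of Corollary 1

Let $y\in\mathbb R^n$ be the input, and put $m=\lceil k/\varepsilon^2\rceil$. We first coarsen $y$ by the merging procedure of [1]. Start with singleton cells. While there are at least $8(k+m)$ cells, pair up consecutive cells. Leave unmerged the $k+m$ pairs whose unions cost most, and merge the other pairs.

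Each round removes at least a quarter of the cells. With linear-time selection, the total time is $O(n)$, and $O(k/\varepsilon^2)$ cells remain.

In each round, at least $m$ of the unmerged pairs lie inside segments of an optimal solution. By superadditivity, one of them costs at most $\mathrm{OPT}_k/m$. Hence so does every merged pair. Singletons cost zero, so every final cell costs at most $\varepsilon^2\mathrm{OPT}_k/k$.

Let $z$ replace $y$ by its mean on each cell, and let $g$ be an optimal histogram. Only cells on which $g$ is not constant contribute to $\langle y-z,z-g\rangle$, and there are fewer than $k$ of them. On their union, $y-z$ has norm at most $\varepsilon\sqrt{\mathrm{OPT}_k}$. By the triangle inequality, $z-g$ has norm at most $2\sqrt{\mathrm{OPT}_k}$ there. Therefore
$$\|y-z\|^2+\|z-g\|^2=\mathrm{OPT}_k-2\langle y-z,z-g\rangle\le(1+4\varepsilon)\mathrm{OPT}_k.$$

Among the buckets of $g$ that meet a cell, choose one whose value is closest to that of $z$, and assign the whole cell to it. The chosen buckets appear in nondecreasing order, so the result $g'$ has at most $k$ buckets. It is constant on cells and satisfies $\|z-g'\|\le\|z-g\|$. Thus
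$$\|y-g'\|^2=\|y-z\|^2+\|z-g'\|^2\le(1+4\varepsilon)\mathrm{OPT}_k.$$

It remains to apply Theorem 1 to the cost restricted to the $O(k/\varepsilon^2)$ cell boundaries, and to rescale $\varepsilon$. ∎

## Appendix B Proof of Theorem 3

**Upper bound.** In view of Theorem 1, it suffices to achieve $\widetilde O(k^2/\varepsilon^2)$ time. For any monotone cost, $\beta$ can be computed in $O(k^2\log^2n)$ time [14, 20]. Any single value $a_t(b)$ can be found by binary search in $O(\log n)$ time. If $\beta=0$, we iterate $a_0$. Otherwise we combine a table indexed by error, as in [13], with a geometric ladder.

Given $U>0$ and $0<\gamma\le1$, put $u=\gamma U/k$. Let $\mathcal K$ consist of the integers $\lceil(1+\gamma)^i\rceil$, for $i\ge0$ up to the first $i$ with $(1+\gamma)^i\ge k/\gamma$. Every segment of cost $v\le U$ has a *rounded cost* $t\in\mathcal K$ with $v\le tu\le(1+\gamma)v+u$.

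For integers $0\le c\le3k/\gamma$ and $1\le j\le k$, set $Z[0,c]=n$ and
$$Z[j,c]=\min\Big\{Z[j-1,c],\ \min_{t\in\mathcal K,\ t\le c}a_{tu}\big(Z[j-1,c-t]\big)\Big\}.$$
Filling this table takes $\widetilde O(k^2/\gamma^2)$ time. Induction on $j$, using that $a_t$ is nondecreasing, shows two facts.

- The range $(Z[j,c],n]$ can be cut into at most $j$ segments of total cost at most $cu$, found by backtracking.
- If $(b,n]$ can be cut into at most $j$ segments whose rounded costs sum to at most $c$, then $Z[j,c]\le b$.

Call the run successful if $Z[k,c]=0$ for some $c$. Success implies $\mathrm{OPT}_k\le3U$. Conversely, if $\mathrm{OPT}_k\le U$, the run succeeds, and the least such $c$ gives cost at most $(1+\gamma)\mathrm{OPT}_k+\gamma U$.

With $\gamma=1$, try $U=\beta,2\beta,4\beta,\dots$. By (2), the first success $U_0$ comes after $O(\log(2k))$ runs, and $\mathrm{OPT}_k\le3U_0\le6\,\mathrm{OPT}_k$. A final run with $U=3U_0$ and $\gamma=\varepsilon/7$ solves Problem 1.

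**Lower bound.** Let $m=n/k$, and run the algorithm on the superadditive cost
$$p(a,b)=\max\{0,\,b-a-m+1\}.$$
Every segmentation with at most $k$ segments costs at least $n-k(m-1)=k$.

Mark each segment that the algorithm evaluates or outputs. Put $h=\min\{m,\lfloor k/(4\alpha)\rfloor\}$, and suppose that fewer than $hk/(2\alpha)$ segments are marked. Then for some $s\in\{0,\dots,h-1\}$, fewer than $k/(2\alpha)$ of the segments $(a,a+m]$ with $a\equiv s\pmod m$ are marked.

Lower the cost of each unmarked segment in this class from $1$ to $0$. Its proper subsegments already cost $0$, so the cost remains superadditive. The algorithm sees the same values and returns the same segmentation, which still costs at least $k$.

Now consider the segmentation with boundaries $0,\ m+s,\ 2m+s,\dots,\ (k-1)m+s,\ n$. Its first segment costs at most $s+1\le k/(4\alpha)$, and its last at most $1\le k/(4\alpha)$. The others together cost less than $k/(2\alpha)$. The new optimum is thus below $k/\alpha$, which contradicts the approximation guarantee.

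Hence the algorithm takes at least $hk/(2\alpha)=\Omega(\min\{n,k^2\})$ steps. ∎
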